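\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{A Short Proof of the Bar\'at-Thomassen Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bar\'at and Thomassen conjectured, and Bensmail, Harutyunyan, Le, Merker and Thomass\'e proved, that a graph decomposes into copies of a given tree with $m$ edges if its size is a multiple of $m$ and its edge-connectivity is large enough in terms of the tree. We give a short deterministic proof. It uses the theorem on orientations modulo $k$ and standard facts about spanning trees and edge-colourings, and it shows that edge-connectivity $130(m+1)^5$ is enough.
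\end{abstract}


\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple, while multigraphs may have parallel edges but no loops. We write $e(G)$ for the size of $G$, that is, its number of edges, and $d_G(v)$ or $d(v)$ for the degree of a vertex $v$. Throughout, $T$ is a tree with $m\geq 1$ edges and $n=m+1$ vertices.

A \emph{$T$-decomposition} of $G$ is a partition of $E(G)$ into subgraphs isomorphic to $T$. One can exist only if $m$ divides $e(G)$. For large complete graphs there is no other obstruction, by a theorem of Wilson~\cite{W76}. In 2006, led by a connection between $K_{1,3}$-decompositions and nowhere-zero $3$-flows, Bar\'at and Thomassen proposed that high edge-connectivity has the same effect.

\begin{conjecture}[Bar\'at and Thomassen~\cite{BT06}]\label{conj}
Every tree $T$ with $m$ edges has a constant $k_T$ with the following property: if $G$ is $k_T$-edge-connected and $m$ divides $e(G)$, then $G$ has a $T$-decomposition.
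\end{conjecture}

The cases of stars~\cite{Tho12}, paths~\cite{BMOW17} and trees of diameter at most $4$~\cite{Mer17} were settled first. Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT17} then proved the whole conjecture. Hasanvand~\cite{Has22} later showed that edge-connectivity $O(m)$ suffices for graphs of minimum degree $2^{O(m)}$. We give a much shorter proof of the conjecture. As far as we know, it is also the first to bound $k_T$ by a polynomial in $m$.

\begin{theorem}\label{thm:result}
Conjecture~\ref{conj} holds with $k_T=130(m+1)^5$.
\end{theorem}

The original proof is spread over several papers. The problem is reduced to bipartite graphs~\cite{BG14,Tho13}, and then to bipartite graphs whose degrees on one side are multiples of $m$~\cite{Tho13}. Merker~\cite{Mer17} decomposes these into homomorphic copies of $T$, by way of so-called $T$-equitable colourings. In~\cite{BHLMT17} such a decomposition is chosen at random. McDiarmid's inequality and the Local Lemma show that most of its members can be made isomorphic to $T$ and well spread out. The others are repaired in rounds, each of which needs the Local Lemma again. The proof in~\cite{Has22} also relies on this probabilistic argument.

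We assume none of these results. Our one substantial tool is the following theorem of Thomassen~\cite{Tho12}, stated with the bound of Lov\'asz, Thomassen, Wu and Zhang. It underlies the earlier proofs too. A tool of this kind cannot be avoided, since a $K_{1,m}$-decomposition amounts to an orientation in which all out-degrees are multiples of $m$.

\begin{theorem}[\cite{LTWZ13}]\label{thm:orient}
Let $k\geq 1$, let $X$ be a $(3k-2)$-edge-connected multigraph, and let $p:V(X)\to\mathbb{Z}$ satisfy $\sum_v p(v)\equiv e(X) \pmod k$. Then $X$ has an orientation in which $d^+(v)\equiv p(v) \pmod k$ for every vertex $v$.
\end{theorem}

As in~\cite{BHLMT17,Mer17}, we first allow the vertices of a tree to coincide.

\begin{definition}
A \textbf{pseudo-copy} of $T$ in $G$ is a homomorphism $f:T\to G$ that sends distinct edges to distinct edges. It is a \textbf{copy} if it is injective on vertices. A \textbf{packing} is a family of pairwise edge-disjoint pseudo-copies, and a \textbf{$T$-pseudo-decomposition} of $G$ is a packing that covers $E(G)$.
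\end{definition}

The proof has two halves. The first is a theorem of Merker~\cite{Mer17}, which we prove anew with an explicit bound.

\begin{theorem}\label{thm:pseudo}
If $G$ is $128n^4$-edge-connected and $m$ divides $e(G)$, then $G$ has a $T$-pseudo-decomposition.
\end{theorem}

The second replaces all of the probabilistic work in~\cite{BHLMT17}. It says that some edges can be set aside in advance so that \emph{every} pseudo-decomposition of the rest can be repaired.

\begin{theorem}\label{thm:absorb}
Let $G_1,\ldots,G_m$ be edge-disjoint spanning subgraphs of $G$, each of minimum degree at least $2n^4$. There is a set $R\subseteq E(G_1)\cup\dots\cup E(G_m)$, of size divisible by $m$, such that $G$ has a $T$-decomposition whenever $G-R$ has a $T$-pseudo-decomposition.
\end{theorem}

To combine the two halves we use the theorem of Nash-Williams~\cite{NW61} and Tutte~\cite{Tut61} that every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees.

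\begin{proof}[Proof of Theorem~\ref{thm:result}]
Let $G$ be $130n^5$-edge-connected, with $e(G)$ divisible by $m$. As $130n\geq 2(2m+128)$, there are $(2m+128)n^4$ edge-disjoint spanning trees in $G$. Form $G_1,\ldots,G_m$ from $2n^4$ of these trees each, and take $R$ from Theorem~\ref{thm:absorb}. The graph $G-R$ contains the other $128n^4$ trees, so it is $128n^4$-edge-connected, and its size is divisible by $m$. By Theorem~\ref{thm:pseudo} it has a $T$-pseudo-decomposition. Hence $G$ has a $T$-decomposition.
\end{proof}


\section{Definitions and sketch of proof}\label{sec:sketch}

Label the vertices of $T$ as $t_0,\ldots,t_m$ so that each $t_i$ with $i\geq 1$ has exactly one neighbour $t_i^-$ among $t_0,\ldots,t_{i-1}$, and put $e_i=t_i^-t_i$. The argument has three steps, carried out in Sections~\ref{sec:grow}, \ref{sec:pseudo} and~\ref{sec:repair}.

\subsection*{Step 1: Growing copies of $T$ at every vertex}

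Both halves of the proof need a supply of copies of $T$ rooted at each vertex.

\begin{definition}
For $v\in V(G)$ and $t\in V(T)$, a \textbf{$(v|t)$-sunflower} is a set of $m$ copies of $T$ that map $t$ to $v$ and pairwise have no vertex other than $v$ in common.
\end{definition}

\begin{lemma}\label{lem:grow}
Let $t\in V(T)$ and let $G$ have minimum degree at least $2n^4$. Then $G$ has a packing of copies of $T$ in which, for every vertex $v$, there are $\lfloor d(v)/(2n^2)\rfloor$ copies mapping $t$ to $v$, and these include a $(v|t)$-sunflower.
\end{lemma}

The copies are grown greedily, taking each new edge from a slightly denser subgraph than the previous one. This idea appears in the reduction to bipartite graphs of Bar\'at and Gerbner~\cite{BG14}, where the degrees grow geometrically. In a balanced orientation, linear growth is enough.

\subsection*{Step 2: Making all degrees divisible by $m$}

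A bipartite graph in which \emph{all} degrees are multiples of $m$ has a $T$-pseudo-decomposition by K\"onig's edge-colouring theorem. We reach such a graph by removing pseudo-copies. A copy of $T$ that lacks one leaf edge at $v$ can be completed by any other edge at $v$. This disposes of the edges outside a maximum cut. It also lets us remove whichever we like of two edges $uv$ and $wv$, and so lower the degree of either $u$ or $w$. Theorem~\ref{thm:orient} makes all these choices at once.

Correcting degrees along sparse Euler tours goes back to Thomassen~\cite{Tho08}; see also~\cite{BG14}. Applying Theorem~\ref{thm:orient} to paths of length two, viewed as edges, is an idea from~\cite{Tho13,Mer17}.

\subsection*{Step 3: Turning pseudo-copies into copies}

We remove the coincidences one vertex of $T$ at a time, using the following two notions from~\cite{BHLMT17}. Let $T_i$ be the vertex set of the component of $T-e_i$ that contains $t_i$. It contains none of $t_0,\ldots,t_{i-1}$, and $e_i$ is the only edge leaving it.

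\begin{definition}
A pseudo-copy is \textbf{$i$-good} if it is injective on $\{t_0,\ldots,t_i\}$. If $f$ and $g$ are edge-disjoint pseudo-copies with $f(t_i^-)=g(t_i^-)$, then their \textbf{$i$-switch} exchanges the values of $f$ and $g$ on $T_i$.
\end{definition}

An $i$-switch produces two edge-disjoint pseudo-copies that together cover the same edges as before. In~\cite{BHLMT17} each defective pseudo-copy is switched with a partner of its own, so the true copies must far outnumber the defective ones. Our main observation is that partners can be reused: one sunflower repairs any number of defects at its centre.

\begin{lemma}\label{lem:repair}
Let $1\leq i\leq m$ and let $\cP$ be a packing of $(i-1)$-good pseudo-copies. Suppose that $\cP$ contains a $(v|t_i^-)$-sunflower for each $v\in\{f(t_i^-):f\in\cP\}$. Then a sequence of $i$-switches turns $\cP$ into a packing of $i$-good pseudo-copies.
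\end{lemma}

Theorem~\ref{thm:absorb} follows by setting aside one family of sunflowers for each $i$.


\section{Growing copies of $T$ at every vertex}\label{sec:grow}

We need a standard consequence of K\"onig's theorem.

\begin{proposition}[de Werra~\cite{dW71}]\label{prop:colour}
For every $k\geq 1$, the edges of a bipartite graph can be coloured with $k$ colours so that each colour occurs $\lfloor d(v)/k\rfloor$ or $\lceil d(v)/k\rceil$ times at each vertex $v$.
\end{proposition}

Indeed, split each vertex into vertices of degree $k$ and at most one vertex of smaller degree, and take a proper $k$-edge-colouring of the resulting bipartite graph.

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
Put $x(v)=\lfloor d(v)/(2n^2)\rfloor$, so that $x(v)\geq n^2$. Orient $G$ so that the in-degree and out-degree of each vertex differ by at most $1$. Then $d^+(v)\geq n^2x(v)$ and $d^-(v)\leq n^2(x(v)+1)$. Split each vertex in two, one part keeping the outgoing arcs and the other the incoming arcs, and apply Proposition~\ref{prop:colour} with $k=n^2$. In each colour, at least $x(v)$ arcs leave $v$ and at most $x(v)+1$ arcs enter $v$. Since $2+3+\dots+n\leq n^2$, we can choose disjoint arc sets $D_2,\ldots,D_n$ such that $D_i$ is the union of $i$ colour classes.

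Order the vertices of $T$ as $s_1=t,s_2,\ldots,s_n$ so that each $s_i$ with $i\geq 2$ has exactly one earlier neighbour. We build the copies one after another, $x(r)$ of them for each $r\in V(G)$. To build a copy for $r$, map $s_1$ to $r$ and then treat $i=2,\ldots,n$ in turn. Let $s_j$ be the earlier neighbour of $s_i$ and let $v$ be its image. Map $s_i$ to a vertex $w$ such that
\begin{itemize}
\item[(a)] $vw$ is an arc of $D_i$ that leaves $v$ and is not used by an earlier copy, and
\item[(b)] $w$ lies neither in the current copy nor in any of the first $m-1$ copies completed for $r$.
\end{itemize}

We check that $w$ exists. Write $x=x(v)$. At least $ix$ arcs of $D_i$ leave $v$. An earlier copy uses at most one of them, and only if it maps $s_j$ to $v$. There are at most $j(x+1)$ such copies: for $j=1$ there are at most $x$, and for $j\geq 2$ each of them uses its own arc of $D_j$ entering $v$. Condition (b) excludes at most $m^2$ vertices and hence, as $G$ is simple, at most $m^2$ arcs. Since $j\leq i-1\leq m$, the number of choices for $w$ is at least
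\begin{equation}\label{eq:count}
ix-j(x+1)-m^2\;\geq\; x-m-m^2\;>\;0.
\end{equation}
The resulting maps are edge-disjoint by (a). By (b) they are injective, and the first $m$ of those built for $r$ form an $(r|t)$-sunflower.
\end{proof}


\section{Making all degrees divisible by $m$}\label{sec:pseudo}

We begin with the situation we are aiming for. Let $G$ be bipartite with classes $A$ and $B$, and let $T$ have classes $T_A$ and $T_B$. Call the vertices of $A$ \emph{compatible} with those of $T_A$, and the vertices of $B$ compatible with those of $T_B$. Following~\cite{Mer17}, a colouring of $E(G)$ by the edges of $T$ is \emph{$T$-equitable} if, for all compatible $v$ and $t$, the edges of $T$ at $t$ all occur equally often as colours at $v$. We denote this common number by $d(v|t)$. A pseudo-copy is \emph{faithful} if it maps each vertex to a compatible vertex and each edge $e$ to an edge of colour $e$.

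\begin{lemma}[Merker~\cite{Mer17}]\label{lem:equitable}
A bipartite graph with a $T$-equitable colouring has a $T$-pseudo-decomposition whose members are faithful.
\end{lemma}

\begin{proof}
Start with the edges of colour $e_1$. Suppose that $i\geq 2$ and that the edges of colours $e_1,\ldots,e_{i-1}$ have been partitioned into faithful pseudo-copies of $T[t_0,\ldots,t_{i-1}]$. One of $e_1,\ldots,e_{i-1}$ is incident with $t_i^-$. So for each $v$ compatible with $t_i^-$, exactly $d(v|t_i^-)$ of these pseudo-copies map $t_i^-$ to $v$. This is also the number of edges of colour $e_i$ at $v$, and we add one such edge to each of them.
\end{proof}

Next we find the pairs of edges between which we shall choose. For this we use spanning trees of small degree.

\begin{proposition}[Ellingham, Nam and Voss~\cite{ENV02}]\label{prop:env}
Every $k$-edge-connected graph $G$ has a spanning tree in which each vertex $v$ has degree at most $\lceil d_G(v)/k\rceil+2$.
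\end{proposition}

A \emph{cherry} is a path with two edges, and its \emph{centre} is the middle vertex. Given a family of cherries in a bipartite graph with classes $A$ and $B$, let $X_A$ be the multigraph on $A$ that has an edge $uw$ for each cherry with ends $u,w\in A$. Define $X_B$ in the same way.

\begin{lemma}\label{lem:cherries}
Let $q$ be a positive integer, and let $H$ be a bipartite graph with classes $A$ and $B$ that has $32mq$ edge-disjoint spanning trees. Then $H$ contains edge-disjoint cherries such that $X_A$ and $X_B$ are $4m$-edge-connected and the union $F$ of the cherries satisfies $d_F(v)\leq d_H(v)/q$ for all $v$.
\end{lemma}

\begin{proof}
Divide the trees into $8m$ groups of $4q$. The union of a group is $4q$-edge-connected. By Proposition~\ref{prop:env} it has a spanning tree in which every vertex of degree $d$ in the union has degree at most $d/(4q)+3\leq d/q$. This gives $8m$ edge-disjoint spanning trees whose degrees at $v$ sum to at most $d_H(v)/q$.

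Arrange these trees in pairs. Each pair $S,S'$ contains a connected spanning subgraph with even degrees, as observed by Jaeger~\cite{Jae79}: take the symmetric difference of the fundamental cycles of the edges of $S$ with respect to $S'$, which contains $S$. We thus obtain $4m$ edge-disjoint closed trails, each visiting every vertex of $H$. Cut $2m$ of them into cherries with ends in $A$, and the other $2m$ into cherries with ends in $B$. A trail of the first kind gives a closed trail in $X_A$ through all of $A$, which crosses every cut of $X_A$ at least twice. So $X_A$ is $4m$-edge-connected, and likewise $X_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Let $H$ be a spanning bipartite subgraph of $G$ with as many edges as possible, and let $A$ and $B$ be its classes. Then $H$ contains at least half of the edges of every cut of $G$, since otherwise exchanging $A$ and $B$ on one side of that cut would give a larger bipartite subgraph. So $H$ is $64n^4$-edge-connected and has $32n^4\geq 32m\cdot 4n^2$ edge-disjoint spanning trees. Apply Lemma~\ref{lem:cherries} with $q=4n^2$, and let $c(v)$ be the number of cherries with centre $v$. Then $c(v)\leq d_F(v)/2\leq d_H(v)/(8n^2)$.

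Every vertex $v$ has degree at least $d_H(v)/2\geq 2n^4$ in $H-E(F)$. Apply Lemma~\ref{lem:grow} to this graph with $t=t_m^-$, and delete the image of the leaf edge $e_m$ from each copy. We call what remains of a copy $f$ a \emph{socket} at $f(t)$. A socket at $v$ forms a pseudo-copy of $T$ together with any further edge of $G$ at $v$. The sockets are edge-disjoint from each other and from the cherries. Since $d_H(v)/(8n^2)\geq m$, the number of sockets at $v$ is at least
\[
\left\lfloor \frac{d_H(v)}{4n^2}\right\rfloor\;\geq\; c(v)+m.
\]

We first cover the edges outside $H$. Remove copies of $T$ from $G-E(H)$ for as long as possible. What is left of $G-E(H)$ has no subgraph of minimum degree at least $m$, because $T$ embeds greedily in such a graph. By repeatedly deleting a vertex of degree less than $m$ and directing its edges away from it, we orient the leftover edges with all out-degrees less than $m$. Combine each of these edges with its own socket at its tail, and remove the resulting pseudo-copies. We are left with a subgraph of $H$ whose size is divisible by $m$. It contains all the cherries and at least $c(v)$ sockets at each vertex $v$.

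Now give each cherry its own socket at its centre. Remove the edges of these sockets, and call the remaining graph $H_0$. A socket has $m-1$ edges, so
\[
e(H_0)\equiv e(X_A)+e(X_B) \pmod m.
\]
Put $p(v)=d_{H_0}(v)-c(v)$. The cherries with centre in $A$ correspond to the edges of $X_B$, so
\[
\sum_{v\in A}p(v)=e(H_0)-e(X_B)\equiv e(X_A)\pmod m,
\]
and the same holds with $A$ and $B$ exchanged. By Theorem~\ref{thm:orient} we can orient $X_A$ and $X_B$ so that $d^+(v)\equiv p(v)\pmod m$ for every $v\in A\cup B$. If the edge corresponding to a cherry $uvw$ is directed from $u$ to $w$, complete the socket of this cherry with the edge $uv$. Removing all these edges from $H_0$ leaves a bipartite graph $H_1$ with
\[
d_{H_1}(v)=d_{H_0}(v)-c(v)-d^+(v)\equiv 0\pmod m\qquad\mbox{for all } v.
\]

The edges of $G$ outside $H_1$ are now partitioned into pseudo-copies. By Proposition~\ref{prop:colour} we can colour $H_1$ by the $m$ edges of $T$ so that every colour occurs exactly $d_{H_1}(v)/m$ times at each vertex $v$. This colouring is $T$-equitable, and Lemma~\ref{lem:equitable} completes the pseudo-decomposition.
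\end{proof}


\section{Turning pseudo-copies into copies}\label{sec:repair}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Write $t=t_i^-$. The \emph{trunk} of $f\in\cP$ is the $i$-element set $\{f(t_0),\ldots,f(t_{i-1})\}$, and its \emph{tip} is $f(t_i)$. Thus $f$ is $i$-good exactly when its tip is not in its trunk. An $i$-switch exchanges two tips, and changes no trunk and no image of $t$. Hence, after any sequence of $i$-switches, for each image $v$ of $t$ there are still $m$ members that map $t$ to $v$ and whose trunks pairwise meet only in $v$.

Suppose that a member $f$ of the current packing is not $i$-good. Let $v=f(t)$, and let $w\neq v$ be the tip of $f$, which lies in its trunk. Among the $m$ members just described we look for a $g$ such that
\begin{itemize}
\item[(a)] $w$ is not in the trunk of $g$, and
\item[(b)] the tip of $g$ is not in the trunk of $f$.
\end{itemize}
At most one of the $m$ members fails (a), and those that satisfy (a) are different from $f$. The members mapping $t$ to $v$ are edge-disjoint and $G$ is simple, so their tips are distinct neighbours of $v$. Therefore those other than $f$ have distinct tips outside $\{v,w\}$, and at most $i-2$ of them fail (b). In total at most $i-1<m$ members are excluded, so $g$ exists.

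The $i$-switch of $f$ and $g$ makes both of them $i$-good and affects no other member. The number of members that are not $i$-good has dropped, and we repeat until it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
For $i=1,\ldots,m$, Lemma~\ref{lem:grow} gives a packing $\cR_i$ of copies of $T$ in $G_i$ that contains a $(v|t_i^-)$-sunflower for every $v\in V(G)$. Let $R$ be the set of edges covered by $\cR_1,\ldots,\cR_m$. Its size is a multiple of $m$.

Let $\cP_0$ be a $T$-pseudo-decomposition of $G-R$. Its members are trivially $0$-good. For $i=1,\ldots,m$ in turn, apply Lemma~\ref{lem:repair} to $\cP_{i-1}\cup\cR_i$, obtaining a packing $\cP_i$ of $i$-good pseudo-copies that covers the same edges. Then $\cP_m$ covers $E(G)$ and its members are $m$-good, so it is a $T$-decomposition of $G$.
\end{proof}

This completes the proof of Theorem~\ref{thm:result}. The same argument also gives the main technical result of~\cite{BHLMT17}, Theorem~7 there, with $(m+1)^4$ in place of $10^{50m}$.

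\begin{theorem}
If a bipartite graph $G$ has a $T$-equitable colouring in which every colour occurs at least $n^4$ times at every vertex, then $G$ has a $T$-decomposition.
\end{theorem}

\begin{proof}
For compatible $v$ and $t$, put $x(v|t)=\lfloor d(v|t)/n^2\rfloor\geq n^2$. Use Proposition~\ref{prop:colour} to split each colour class into $n^2$ \emph{shades}. If $e$ is incident with $t$, then each shade of $e$ occurs $x(v|t)$ or $x(v|t)+1$ times at $v$. As $mn\leq n^2$, we can allot $n$ shades of every colour to each $h\in\{1,\ldots,m\}$, with no shade allotted twice.

For each $h$, run the construction in the proof of Lemma~\ref{lem:grow} with $s_1=t_h^-$, building $x(r|s_1)$ copies for every $r$ compatible with $s_1$. If $s_j$ is the earlier neighbour of $s_i$, let $D_i$ consist of $i$ of the shades of the colour $s_js_i$ allotted to $h$, directed away from the vertices compatible with $s_j$. When $s_j$ is mapped to $v$, put $x=x(v|s_j)$. Again at least $ix$ arcs of $D_i$ leave $v$, and at most $j(x+1)$ earlier copies map $s_j$ to $v$. So~\eqref{eq:count} holds. We obtain edge-disjoint packings $\cR_1,\ldots,\cR_m$ of faithful copies, where $\cR_h$ contains a $(v|t_h^-)$-sunflower for every $v$ compatible with $t_h^-$.

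Removing a faithful copy keeps the colouring $T$-equitable. By Lemma~\ref{lem:equitable}, the edges not covered by $\cR_1,\ldots,\cR_m$ therefore have a pseudo-decomposition $\cP_0$ with faithful members. Switches preserve faithfulness, so every image of $t_h^-$ remains compatible with $t_h^-$. Hence Lemma~\ref{lem:repair} applies in each of the $m$ rounds in the proof of Theorem~\ref{thm:absorb}, and yields a $T$-decomposition of $G$.
\end{proof}


\end{document}
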